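\documentclass[reqno]{amsart}

\usepackage{amssymb,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\roman*., ref=\roman*}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Dynamical Tits alternative for almost periodic homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group acting on a compact abelian group along the orbits of a dense one-parameter subgroup, with continuous displacement. We show that $G$ preserves a probability measure or contains a nonabelian free group. This extends a theorem of G. Margulis from periodic to Bohr almost periodic homeomorphisms of the line. It gives the alternative conjectured by \'E. Ghys, with no regularity assumption, for groups preserving a minimal foliation of a closed surface or a minimal linear foliation by lines of a torus of any dimension. The same holds for all groups of homeomorphisms of one-dimensional solenoids. Unlike on the circle, two independent random walks may fail to generate a free group with probability tending to one.
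\end{abstract}

\maketitle

\section{Context and contributions}

By a theorem of J. Tits \cite{tits}, a finitely generated linear group without nonabelian free subgroups is virtually solvable. Thompson's group $F$ shows that this cannot be expected of groups of homeomorphisms. The substitute, known as the \emph{dynamical Tits alternative}, asks for an invariant measure in place of solvability.

\begin{teo}[G. Margulis \cite{margulis}] \label{teo:margulis}
A subgroup of $\Homeo(S^1)$ preserves a probability measure on $S^1$ or contains a nonabelian free group.
\end{teo}

On the circle the free subgroups are abundant. M. Gilabert Vio \cite{gv} showed that independent random walks generate them, as R. Aoun \cite{aoun} had done for linear groups, and I. Choi \cite{choi} has since given another approach. Beyond the circle their very existence is in question. \'E. Ghys conjectured that the alternative holds for groups of diffeomorphisms of any compact manifold, see \cite[Conjecture 13.4]{fisher}. S. Hurtado and J. Xue \cite{hx} obtained an alternative in the presence of an Anosov element. For homeomorphisms, it is known on dendrites \cite{dm} and regular curves \cite{swy}, for locally monotone maps of compact subsets of $\R$ \cite{mm}, and for almost automorphisms of trees \cite{gv2}.

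A related question of P. Linnell \cite{linnell} asks whether a finitely generated infinite subgroup of $\Homeo_+(\R)$ without nonabelian free subgroups must surject onto $\Z$. The answer is positive for amenable groups \cite{morris}. B. Deroin \cite{deroin} showed that, after a conjugacy, the action of any finitely generated group on the line extends to an action along the orbits of a flow on a compact space, and used invariant measures on this space to produce homomorphisms to $\Z$. So both questions lead to groups acting along a flow. Theorem \ref{teo:margulis} deals with periodic flows, and this paper deals with all minimal equicontinuous ones.

We first fix some notation. A \emph{Kronecker flow} is a compact metrizable abelian group $X$ together with a continuous homomorphism $\R \to X$ with dense image. We use the same symbol for a real number and its image in $X$. Let $\AP(X)$ be the group whose elements $g$ are given by continuous functions $\tau_g \colon X \to \R$ such that
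\[
	g_x \colon \R \to \R, \qquad g_x(s) = s + \tau_g(x+s)
\]
is strictly increasing for every $x \in X$. The group law is $(gh)_x = g_x \circ h_x$, and $g$ acts on $X$ by $g(x) = x + \tau_g(x)$. For $X = \R/\Z$ this is the group of lifts of elements of $\Homeo_+(S^1)$.

\begin{thmA} \label{teo:a}
Let $X$ be a Kronecker flow and let $G$ be a subgroup of $\AP(X)$. Then $G$ preserves a probability measure on $X$ or contains a nonabelian free group.
\end{thmA}

In the next statement the groups are allowed to permute the leaves.

\begin{corA} \label{cor:b}
A group $G$ preserves a probability measure or contains a nonabelian free group in each of the following cases.
\begin{enumerate}
	\item \label{it:b1} $G \leq \Homeo(\T^d)$, $d \geq 2$, preserves the foliation by orbits of a minimal linear flow.
	\item \label{it:b2} $G$ is a group of homeomorphisms of a closed surface that preserves a nonsingular foliation by curves all of whose leaves are dense.
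	\item \label{it:b3} $G$ is any group of homeomorphisms of a one-dimensional solenoid.
\end{enumerate}
\end{corA}

We call a subgroup $G$ of $\Homeo_+(\R)$ \emph{Bohr almost periodic} if $g - \mathrm{id}$ is a uniform limit of trigonometric polynomials, with arbitrary real frequencies, for every $g \in G$. This is more restrictive than almost periodicity in the sense of \cite{deroin}. As in that paper, a group with finite generating set $\mathcal{G}$ has \emph{no almost fixed points} if $\inf_{s \in \R} \max_{g \in \mathcal{G}} |g(s) - s| > 0$.

\begin{corA} \label{cor:c}
Let $G \leq \Homeo_+(\R)$ be finitely generated and Bohr almost periodic, with no almost fixed points. Then $G$ contains a nonabelian free group, or it preserves a nonzero Radon measure on $\R$ and surjects onto $\Z$.
\end{corA}

Actions on the line come in three types, see Theorem \ref{teo:types} below. As observed by A. Navas \cite[Theorem B]{navas}, Theorem \ref{teo:margulis} answers Linnell's question for two of them. The content of our results is the third type, where arbitrarily long intervals can be contracted. We do not settle Ghys's conjecture or Linnell's question in general, since our proof uses the group structure of $X$ throughout.

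One could hope to prove Theorem \ref{teo:a} by showing that random elements are free. For circle homeomorphisms this happens almost surely along a set of times of density one, with no moment condition \cite[Theorem C]{gv}. The corresponding statement is false in our setting.

\begin{thmA} \label{teo:d}
Let $X$ be the dyadic solenoid. There exist a countable group $G \leq \AP(X)$ with no invariant probability measure on $X$, and a symmetric probability measure $\mu$ with support $G$, such that two independent random walks $(f^n_\omega)_{n \in \N}$, $(f^n_{\omega'})_{n \in \N}$ driven by $\mu$ satisfy
\[
	\lim_{n \to \infty} \mathbb{P}\left[ \langle f^n_\omega, f^n_{\omega'} \rangle \text{ contains a nonabelian free group}\,\right] = 0.
\]
\end{thmA}

The proof of Theorem \ref{teo:d} is short. It combines the theorem of M. Brin and C. Squier \cite{bs} with a heavy-tailed measure, in the manner of \cite{fhtv}.

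The proof of Theorem \ref{teo:a} is deterministic. On the circle, two elements with nonempty disjoint fixed sets have powers that play ping-pong. On $X$ this argument breaks down, because an orbit may linger near a fixed point of a neighboring leaf and move on at an arbitrarily late time. We turn this phenomenon into a tool. If it does not occur, we construct two elements whose fixed sets are far apart and the usual argument goes through. If it does occur, then elements of uniformly bounded displacement distinguish arbitrarily close leaves. We combine finitely many of them into an element that moves one prescribed compact set forwards and another one backwards. This step is modeled on the lattice proof of the Stone--Weierstrass theorem. The group is not closed under maxima and minima, but products inside suitable semigroups imitate both operations (Lemmas \ref{lem:push} and \ref{lem:or}). The result is an element with north-south dynamics relative to a long circle quotient of $X$.

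\section{Preliminaries}

\subsection*{Notation}
Let $X$ be a Kronecker flow. For $g \in \AP(X)$ we write $\norm{g} = \max |\tau_g|$ and $\Fix(g) = \tau_g^{-1}(0)$. We constantly use that $g_{x+r}(s) = g_x(s+r) - r$, and that monotonicity gives
\begin{equation} \label{eq:mono}
	\tau_g(x) \leq \tau_g(x+r) + r \quad \text{ for all } x \in X,\ r \geq 0.
\end{equation}
Since the flow is minimal, for every nonempty open set $U \subseteq X$ there is a number $\ell(U)$ such that every segment $x + [0, \ell(U)]$ meets $U$.

We say that $f \in \AP(X)$ is \emph{alternating} if $\tau_f$ takes both signs. In this case $\Fix(f)$ meets every sufficiently long segment, so
\[
	\beta(f) = \sup_{n \in \Z} \norm{f^n}
\]
is finite. Every connected component of $\{s \in \R \mid f_x(s) \neq s\}$ has length at most $\beta(f)$.

A character $\chi \colon X \to \R/\Z$ is determined by its \emph{frequency}, the number $\lambda$ such that $\chi(s) = \lambda s$ for $s \in \R$. We say that a closed subgroup $N \leq X$ is \emph{thin} if there are characters vanishing on $N$ with arbitrarily small nonzero frequency. If $N$ is not thin, the dual of $X/N$ is cyclic, so $X/N$ is a circle or a point. Then $N + [-1,1]$ is a neighborhood of $0$, and $X = N + [-L,L]$ for some $L$.

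\subsection*{Groups acting on the line}
We use the following classification.

\begin{teo}[A. Malyutin \cite{malyutin}, see also {\cite[Section 4]{navas}}] \label{teo:types}
Consider an action of a finitely generated group on $\R$ by orientation-preserving homeomorphisms, with no global fixed point. Then one of the following holds.
\begin{enumerate}
	\item \label{it:t1} The action preserves a nonzero Radon measure.
	\item \label{it:t2} The action is semiconjugate to a lift of a minimal and proximal action on $S^1$.
	\item \label{it:t3} A continuous nondecreasing surjection $\pi \colon \R \to \R$ intertwines the action with one in which every compact interval can be mapped into every nonempty open interval.
\end{enumerate}
\end{teo}

In case \eqref{it:t2} the group contains a nonabelian free group, by Theorem \ref{teo:margulis}. If $G \leq \AP(X)$, the \emph{type} of $x \in X$ is that of the action $g \mapsto g_x$.

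\begin{lem} \label{lem:types}
Let $G \leq \AP(X)$ have a finite symmetric generating set $\mathcal{G}$ with $\bigcap_{g \in \mathcal{G}} \Fix(g) = \emptyset$, and set $\rho = 1 + \max_{g \in \mathcal{G}} \norm{g}$. If $x$ has type \eqref{it:t3}, then
\begin{equation} \label{eq:P} \tag{P}
	\begin{gathered}
	\text{for every compact interval } I \text{ and every } K \in \R \\
	\text{there is } g \in G \text{ with } g_x(I) \subset (K - \rho, K + \rho).
	\end{gathered}
\end{equation}
If some point has type \eqref{it:t1}, then $G$ preserves a probability measure on $X$ and no point has type \eqref{it:t3}.
\end{lem}

\begin{proof}
The interval $J = (K-\rho, K+\rho)$ contains $K$ and all $g_x(K)$, $g \in \mathcal{G}$. Hence $\pi$ is not constant on $J$, as otherwise $\pi(K)$ would be a global fixed point. Any element sending $\pi(I)$ into the interior of $\pi(J)$ sends $I$ into $J$.

Suppose now that the action at $x$ preserves a nonzero Radon measure $m$. By compactness there is $\epsilon > 0$ with $\max_{g \in \mathcal{G}} \tau_g \geq \epsilon$ on $X$. The signed measure of $[s, g_x(s))$ does not depend on $s$. Let $T$ be its maximum over $g \in \mathcal{G}$. Then
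\[
	m([s, s+\epsilon)) \leq T \leq m([s, s+\rho)) \quad \text{ for all } s \in \R,
\]
and in particular $T > 0$. Thus $m([0,n)) \to \infty$, while $m([0,n) \,\triangle\, g_x([0,n)))$ stays bounded for each $g$. Push the normalized restriction of $m$ to $[0,n)$ forward under $s \mapsto x+s$. Any weak-$\ast$ limit point of these measures is $G$-invariant. The same bounds give $g_y(k\rho) - g_y(0) \geq (k-1)\epsilon$ for all $g \in G$, $k \in \N$ and $y \in x + \R$. By density this holds for all $y \in X$, so \eqref{eq:P} fails at every point.
\end{proof}

\subsection*{Semigroups with a barrier}
For a semigroup $\Sigma \subseteq \AP(X)$ containing the identity, define the compact set
\[
	S(\Sigma) = \{ x \in X \mid \tau_g(x) \geq 0 \text{ for all } g \in \Sigma \}.
\]
The next lemma replaces the operation of taking minima.

\begin{lem} \label{lem:push}
Suppose that there is a nonempty open set $U$ on which $\tau_g \leq 0$ for all $g \in \Sigma$, and let $\ell = \ell(U)$. If $D \geq 0$ and $Q \subseteq X$ is a compact set disjoint from $S(\Sigma) + [-\ell, D+\ell]$, then some $a \in \Sigma$ satisfies $\tau_a < -D$ on $Q$.
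\end{lem}

\begin{proof}
By \eqref{eq:mono} we have $\tau_g \leq \ell$ on $X$ for all $g \in \Sigma$. Let $x \in Q$ and $\sigma = \inf_{g \in \Sigma} g_x(\ell) \leq \ell$. If $\sigma$ is finite, then $h_x(\sigma) \geq \sigma$ for all $h \in \Sigma$ by continuity, that is, $x + \sigma \in S(\Sigma)$. In every case $\sigma < -D-\ell$. By compactness there are $g_1, \ldots, g_k \in \Sigma$ such that each $x \in Q$ satisfies $(g_i)_x(\ell) < -D-\ell$ for some $i$.

Take $a = g_k \cdots g_1$. With $x$ and $i$ as above, $(g_{i-1} \cdots g_1)_x$ sends $0$ to a point at most $\ell$. The map $(g_i)_x$ sends this point below $-D-\ell$, and $(g_k \cdots g_{i+1})_x$ adds at most $\ell$.
\end{proof}

\section{Failure of the probabilistic Tits alternative in $\AP(X)$}

\begin{proof}[\textbf{Proof of Theorem \ref{teo:d}}]
Let $G$ be the countable group of piecewise linear homeomorphisms of $\R$, with rational breakpoints and rational affine pieces, that commute with the translation by some power of $2$. It is a subgroup of $\AP(X)$, where $X = \varprojlim \R/2^k\Z$. The subgroup of elements of period $1$ preserves no probability measure on the quotient $\R/\Z$, so $G$ preserves none on $X$.

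Enumerate $G = \{h_1, h_2, \ldots\}$ and define $g_1, g_2, \ldots \in G$ inductively. Let $F_k$ be the finite set of products of at most $k$ elements of $\{g_j^{\pm 1}, h_j^{\pm 1} \mid j < k\}$, and let $P_k$ be a power of $2$ that is a common period of the elements of $F_k$. Choose $g_k \in G$ that agrees with each $w \in F_k F_k$ on some closed interval of length $P_k$. To do so, place these intervals far apart, interpolate affinely, and repeat with a large period. Taking $w = u^{-1}v^{-1}$, and passing to inverses, we see that
\begin{equation} \label{eq:identity}
	u g_k^{\pm 1} v \text{ is the identity on an interval of length } P_k \text{ for all } u,v \in F_k.
\end{equation}

To sample from $\mu$, first choose a \emph{level} $k \geq 1$ with probability $p_k$ proportional to $k^{-3/2}$. Then choose $h_k$ with probability $1/(k+1)$ and $g_k$ otherwise, and invert the result with probability $1/2$. Consider the first $n$ steps of each walk, and call a step \emph{large} if its level is at least $n^{3/2}$. With probability tending to $1$:
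\begin{itemize}
	\item each walk has a large step, since a step is large with probability of order $n^{-3/4}$,
	\item the large steps have pairwise distinct levels, since $n^2 \sum_{k \geq n^{3/2}} p_k^2 = O(1/n)$, and
	\item every large step is some $g_k^{\pm 1}$, since this fails with probability at most $2n \cdot n^{-3/2}$.
\end{itemize}

On this event the maximal levels $k, k'$ of the two walks are distinct and at least $n$, say $k > k'$. By \eqref{eq:identity}, $f^n_\omega$ is the identity on an interval of length $P_k$, and $f^n_{\omega'}$ has a fixed point. As $f^n_{\omega'} \in F_k$ has period $P_k$, the two elements have a common fixed point $s$. They also have the common period $P_{k+1}$. Hence the group they generate embeds in the group of piecewise linear homeomorphisms of $[s, s+P_{k+1}]$, which has no nonabelian free subgroup \cite{bs}.
\end{proof}

\section{Dynamical Tits alternative in $\AP(X)$}

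Until the proof of Theorem \ref{teo:a}, we let $G \leq \AP(X)$ and $\rho$ be as in Lemma \ref{lem:types} and we assume that \eqref{eq:P} holds at every $x \in X$. Our goal is the following.

\begin{teo} \label{teo:proximal}
Under these assumptions $G$ contains a nonabelian free group.
\end{teo}

\subsection*{Preliminary statements}
For every $L > 0$ there is an alternating $f \in G$ with $\tau_f > 0$ on $[-L,L]$. Indeed, by \eqref{eq:P} we may take $f$ with $f_0([-L, L+2\rho]) \subset (L, L+2\rho)$. We next show that $G$ contains all translations up to a bounded error.

\begin{lem} \label{lem:transl}
There are a constant $C \geq \rho$ and elements $t_K \in G$, $K \in \R$, such that $|\tau_{t_K} - K| \leq C$ on $X$.
\end{lem}

\begin{proof}
By \eqref{eq:P} and compactness there is an open neighborhood $U$ of $0$ with the following property: for all $x \in X$ and $e \in \{\pm 1\}$, some $g \in G$ satisfies $g_y([-\rho,\rho]) \subset e + [-\rho,\rho]$ for all $y \in x+U$. Composing such elements, we find for each $n \in \Z$ an element $t$ with $t_u([-\rho,\rho]) \subseteq n + [-\rho,\rho]$ for all $u \in U$. Thus $|\tau_t - n| \leq \rho$ on $U$, and \eqref{eq:mono} gives $|\tau_t - n| \leq \rho + \ell(U)$ on $X$. Take $C = \rho + \ell(U) + 1$.
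\end{proof}

We fix $C$ and the elements $t_K$ from now on.

\begin{lem} \label{lem:two}
For all $L \geq R > C + 2\rho$ and $\Theta \geq 0$ there is $c \in G$ such that
\[
	c_0([-L,-R]) \subset (-R,R) \quad \text{ and } \quad c_0([R,L]) \subset (\Theta - R, \Theta + R).
\]
\end{lem}

\begin{proof}
We work with the action $g \mapsto g_0$ and drop the index. Consider pairs $I < J$ of compact intervals, possibly reduced to points. Say that $(I,J)$ \emph{leads to} $(I',J')$ if some element of $G$ maps $I$ and $J$ into any prescribed neighborhoods of $I'$ and $J'$. This relation is transitive.

Suppose that the gap between $I$ and $J$ is longer than $2C$. Choose an alternating $f$ and a component $(a,b)$ of $\{s \mid f(s) > s\}$ whose length exceeds $\Theta$ and $\mathrm{diam}(I \cup J) + C$. Let $K$ be such that translation by $K$ takes the midpoint of the gap to $b$. Then $t_K(I) \subset (a,b)$ and $t_K(J) \subset (b,\infty)$. As $n \to \infty$, the interval $f^{-n}t_K(I)$ converges to $a$, and the endpoints of $f^{-n}t_K(J)$ converge to points of $[b, \infty)$. So $(I,J)$ leads to a pair $(\{a\}, J')$ with gap at least $b-a > 2C$. The symmetric construction collapses the right interval to a point, and the left one remains a point. Hence $([-L,-R],[R,L])$ leads to a pair of points at distance at least $\Theta$.

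By \eqref{eq:P}, some word in the generators brings these two points to distance less than $2\rho$. Each letter changes the distance by less than $2\rho$, so at some stage we have points $p, q$ with $q - p \in [\Theta, \Theta + 2\rho)$. Finally, $t_{-p}$ sends them into $(-R,R)$ and $(\Theta-R, \Theta+R)$.
\end{proof}

\subsection*{Translations that the group does not detect}
For $R \geq 0$ and $B \in [0,\infty]$, define the closed set
\[
	Z(R,B) = \{ v \in X \mid g_x(-R) \leq g_{x+v}(R) + R \text{ for all } x \in X,\ g \in G \text{ with } \norm{g} \leq B \},
\]
and write $Z(R) = Z(R,\infty)$. These sets increase with $R$, and $Z(R,B)$ decreases to $Z(R)$ as $B \to \infty$. Replacing $x$ by $x+s$, we see that $v \in Z(R,B)$ implies
\begin{equation} \label{eq:Z}
	g_x(s-R) \leq g_{x+v}(s+R) + R \quad \text{ for all } s \in \R \text{ and } \norm{g} \leq B.
\end{equation}
Conversely, since orbits are dense, if \eqref{eq:Z} holds for a single $x \in X$ then $v \in Z(R,B)$. It follows that
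\begin{equation} \label{eq:sum}
	Z(R,B) + Z(R',B) \subseteq Z(R+R',B) \quad \text{ and } \quad [-R,R] \subseteq Z(R).
\end{equation}
Moreover,
\begin{equation} \label{eq:real}
	\text{if } r \in \R \text{ lies in } Z(R), \text{ then } |r| \leq 2R + 2\rho.
\end{equation}
Indeed, such an $r$ satisfies $g_0(-R) \leq g_0(R+r) - r + R$ for all $g \in G$. If $r > 2R+2\rho$, we contradict this by contracting $[-R,R+r]$ with \eqref{eq:P}. If $r < -2R-2\rho$, we contradict it by mapping $[R+r,-R]$ over a very long interval, with the inverse of an element given by \eqref{eq:P}.

\begin{prop} \label{prop:H}
There are a thin closed subgroup $H \leq X$ and $R_0 > 0$ such that $H \subseteq Z(R_0)$, and such that for every $R$ there is $L(R) > 0$ with
\[
	Z(R) \subseteq H + [-L(R), L(R)].
\]
\end{prop}

\begin{proof}
Let $Z_0 = Z(2C) \cap (-Z(2C))$.

\begin{claim}
For every $v \in Z(R)$ there is $r \in \R$ with $v + r \in Z_0$.
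\end{claim}

\begin{proof}[Proof of the claim]
We build a semiconjugacy as a supremum, following \cite{ghys}. Set
\[
	\theta(s) = \sup_{g \in G} g_v^{-1}\left(g_0(s) - R\right).
\]
By \eqref{eq:Z} we have $\theta(s) \leq s + 2R$. The map $\theta$ is nondecreasing and satisfies $\theta \circ h_0 = h_v \circ \theta$ for all $h \in G$. Let $r = \theta(0)$. Since $(t_{s+C})_0(0) \geq s$, we get $\theta(s) \leq (t_{s+C})_v(r) \leq r + s + 2C$, and similarly $\theta(s) \geq r + s - 2C$.

With $w = v + r$, the map $\theta - r$ intertwines $g_0$ with $g_w$ and is within $2C$ of the identity. Hence
\[
	g_0(s) \leq g_w(s+2C) + 2C \quad \text{ and } \quad g_w(s - 2C) \leq g_0(s) + 2C
\]
for all $g \in G$ and $s \in \R$. Thus $w$ and $-w$ lie in $Z(2C)$.
\end{proof}

By the claim and \eqref{eq:sum}, $\Gamma = \bigcup_R Z(R) = Z_0 + \R$ is a subgroup of $X$. Choose $q \colon \Gamma \to \R$ with $v - q(v) \in Z_0$ for all $v \in \Gamma$. The real number $q(v) + q(v') - q(v+v')$ lies in $Z(6C)$, so by \eqref{eq:real} its absolute value is at most $E = 12C + 2\rho$. As $\Gamma$ is abelian, $\bar q(v) = \lim_{n \to \infty} q(nv)/n$ is a homomorphism, and $|q - \bar q| \leq E$. For real $r$ the difference $r - q(r)$ is bounded, again by \eqref{eq:real}, so $\bar q(r) = r$.

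Let $H$ be the closure of $\ker \bar q$. It is contained in $Z_0 + [-E,E] \subseteq Z(R_0)$, where $R_0 = 2C + E$. If $v \in Z(R)$, then $v - \bar q(v) \in H$. Also $q(v) \in Z(R + 2C)$, so $|\bar q(v)|$ is bounded in terms of $R$ by \eqref{eq:real}. Finally, if $H$ were not thin we would have $X = H + [-L,L] \subseteq Z(R_0 + L)$ for some $L$, contradicting \eqref{eq:real}.
\end{proof}

In \eqref{eq:sum} the constant $R$ grows with the number of summands. The next lemma removes this loss for sums that stay close to $0$. The reason is that the repelling end of a component of $\{s \mid f_y(s) > s\}$ is a sharp threshold for the powers of $f$, and these powers have bounded displacement.

\begin{lem} \label{lem:chain}
For every $R > 0$ there are a neighborhood $V$ of $0$ and $R^+ > 0$ with the following property. For every $B < \infty$ there is $B' < \infty$ such that, if $y_0 = 0, y_1, \ldots, y_n \in V$ and $y_{i+1} - y_i \in Z(R,B')$ for all $i$, then $y_n \in Z(R^+,B)$.
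\end{lem}

\begin{proof}
Choose an alternating $f \in G$ and a neighborhood $V$ of $0$ such that $\tau_f > 0$ on $V + [-R,R]$. Write $\beta = \beta(f)$, and set $R^+ = \beta + 2C$ and $B' = 2B + 4\beta + 5C$. For $y \in V$, let $(a(y), b(y))$ be the component of $\{s \mid f_y(s) > s\}$ that contains $[-R,R]$. It is contained in $[-\beta,\beta]$.

Suppose that $y_n \notin Z(R^+,B)$. Then there are $K \in \R$ and $g \in G$ with $\norm{g} \leq B$ such that
\[
	g_0(K - R^+) > g_{y_n}(K + R^+) + R^+.
\]
Put $K' = g_{y_n}(K+R^+) + \beta + C$ and $h = t_{-K'}\, g\, t_K$. Then $\norm{h} \leq 2B + 2\beta + 5C$, and
\[
	h_0(b(0)) > R^+ - \beta - 2C = 0 > a(0), \qquad h_{y_n}(b(y_n)) \leq -\beta \leq a(y_n).
\]
So there are consecutive points $y = y_i$ and $z = y_{i+1}$ with $h_y(b(y)) > a(y)$ and $h_z(b(z)) \leq a(z)$.

Consider $k = f^m h f^m$, $m \in \N$, which satisfies $\norm{k} \leq B'$. As $f_z^m(R) < b(z)$ and $f_z$ fixes $a(z)$, we have $k_z(R) \leq a(z) < -R$. On the other hand $f^m_y(-R) \to b(y)$. Hence there is $s \in (a(y), b(y))$ such that $h_y f^m_y(-R) \geq s$ for all large $m$, and then $k_y(-R) \geq f^m_y(s) > R$ for all large $m$. This contradicts $z - y \in Z(R,B')$.
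\end{proof}

\begin{prop} \label{prop:N}
For every $R > 0$ there is $R^\sharp > 0$ with the following property. For every $B < \infty$ there are $B', L < \infty$ and a closed subgroup $N \supseteq H$ such that
\[
	Z(R,B') \subseteq N + [-L,L] \quad \text{ and } \quad N \subseteq Z(R^\sharp, B).
\]
\end{prop}

\begin{proof}
Let $L = L(R) + 1$. Apply Lemma \ref{lem:chain} to $R + L + R_0$ to get $V$ and $R^+$, and set $R^\sharp = R^+ + R_0$. Choose a character that vanishes on $H$ and has frequency $\lambda$ with $0 < |\lambda| L(R^+) < 1$, and let $T$ be its kernel. Then $T \cap Z(R^+) \subseteq H$. Choose also characters $\chi_1, \ldots, \chi_k$ vanishing on $H$ and $\eta > 0$ such that the subadditive function $p(y) = \max_j d_{\R/\Z}(\chi_j(y), 0)$ satisfies $\{p \leq 2\eta\} \subseteq V + H$.

The compact set $A = \{y \in T \mid \eta \leq p(y) \leq 2\eta\}$ is disjoint from $Z(R^+)$. Increasing $B$ only strengthens the statement, so we may assume that $A$ is disjoint from $Z(R^+,B)$. Let $B'$ be given by Lemma \ref{lem:chain}. The addition map $T \times \R \to X$ is a local homeomorphism, so $\{y \in T \mid p(y) < \eta\} + (-L,L)$ is open. This set contains $Z(R)$, and after increasing $B'$ it contains $Z(R,B')$. By \eqref{eq:sum},
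\[
	Z(R,B') \subseteq Y + [-L,L], \quad \text{ where } \quad Y = \{ u \in T \cap Z(R+L,B') \mid p(u) < \eta \}.
\]

We show by induction on $n$ that every sum $y = u_1 + \cdots + u_n$ of elements of $Y$ satisfies $p(y) < \eta$ and $y \in Z(R^+,B) + H$. By the induction hypothesis all partial sums, including $y$, lie in $\{p \leq 2\eta\}$. So they are congruent modulo $H$ to points $y_0 = 0, y_1, \ldots, y_n$ of $V$. The differences $y_{i+1} - y_i$ lie in $Y + H \subseteq Z(R+L+R_0,B')$, and thus $y_n \in Z(R^+,B)$. In particular $y_n \notin A$, so $p(y) = p(y_n) < \eta$.

Let $N$ be the closure of the semigroup generated by $Y + H$. A closed subsemigroup of a compact group is a subgroup, and $N \subseteq Z(R^+,B) + H \subseteq Z(R^\sharp,B)$.
\end{proof}

The proof now splits in two, according to whether or not some of these subgroups $N$ is thin.

\subsection*{The thin case}
We fix some constants that depend only on $G$. Let $I_0 = [-C-1, C+1]$, let $f \in G$ be alternating with $\tau_f > 0$ on $I_0$, and set
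\begin{gather*}
	R_* = \beta(f) + C + 1, \qquad L_0 = L(R_*), \\
	R_1 = 2(R_0 + L_0) + C + 2\rho + 1, \qquad R_2 = 2R_1 + 2C.
\end{gather*}
The following lemma replaces the operation of taking maxima. It is important that $U$ does not depend on $A$ and $z$.

\begin{lem} \label{lem:or}
Let $B < \infty$. For every sufficiently large $\Theta$ there is an open neighborhood $U$ of $0$ with the following property. If $A \subset U$ is compact and $z \in U \setminus (A + Z(R_2,B))$, then some $g \in G$ satisfies
\begin{gather*}
	g_u(R_1) \leq \Theta + R_1 \text{ for all } u \in U, \qquad g_y(-R_1) \geq \Theta - R_1 \text{ for all } y \in A, \\
	\text{and} \quad g_z(R_1) \leq R_1.
\end{gather*}
\end{lem}

\begin{proof}
Let $B_1 = 2B + R_1 + R_2 + 3C$ and $\Theta \geq B_1 + 2R_1$. Write $L = \Theta + R_1 + B_1$ and $J = [\Theta - R_1, \Theta + R_1]$. By Lemma \ref{lem:two} and continuity there are $c \in G$ and an open neighborhood $U$ of $0$ such that
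\[
	c_u([-L,-R_1]) \subset (-R_1,R_1) \quad \text{ and } \quad c_u([R_1,L]) \subset \mathrm{int}\, J \quad \text{ for all } u \in U.
\]
Given $A$ and $z$, consider the semigroup $\Sigma_z$ of all $k \in G$ such that
\[
	k_z(R_1) \leq R_1, \quad \text{ and } \quad k_u(-R_1) \geq -R_1,\ \ k_u(J) \subseteq J \ \text{ for all } u \in U.
\]

Let $y \in A$. Since $z - y \notin Z(R_2,B)$, there are $K \in \R$ and $g \in G$ with $\norm{g} \leq B$ such that $g_y(K - R_2) > g_z(K+R_2) + R_2$. Put $K' = g_z(K+R_2) + R_1 + C$ and $h = t_{-K'}\, g\, t_K$. Then
\[
	\norm{h} \leq B_1, \qquad h_z(R_1) \leq -R_1, \qquad h_y(-R_1) > R_2 - R_1 - 2C = R_1.
\]
The bound on $\norm{h}$ gives $h_u(-R_1) \geq -L$ and $h_u(J) \subseteq [R_1,L]$ for all $u$. Hence $k = ch$ belongs to $\Sigma_z$, and $k_{y'}(-R_1) > \Theta - R_1$ for all $y'$ in a neighborhood of $y$.

Cover $A$ by finitely many such neighborhoods. The product of the corresponding elements lies in $\Sigma_z$, so it satisfies the first and third inequalities of the statement. For the second one, let $y \in A$ and follow the point $-R_1$. It stays at or above $-R_1$ until we reach a factor whose neighborhood contains $y$. This factor sends it above $\Theta - R_1$, and the remaining factors keep it at or above $\Theta - R_1$.
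\end{proof}

\begin{prop} \label{prop:thin}
Suppose that $Z(R_2,B) \subseteq N + [-L,L]$ for some $B, L < \infty$ and some thin closed subgroup $N \supseteq H$. Then $G$ contains a nonabelian free group.
\end{prop}

\begin{proof}
By \eqref{eq:P}, choose $c \in G$ with $c_0([-R_1-C, R_1+C]) \subset \mathrm{int}\, I_0$. Take $\Theta > 2R_1 + C + \norm{c}$ and $U$ as in Lemma \ref{lem:or}. Shrink $U$ so that $c_u([-R_1-C,R_1+C]) \subset I_0$ for all $u \in U$. The compact set
\[
	F = X \setminus (U + H + [-L_0,L_0])
\]
is disjoint from $Z(R_*)$.

\begin{claim}
For every $x \in F$ there is $k \in G$ with $k_0(I_0) \subset \mathrm{int}\, I_0$ and $\tau_k(x) < 0$.
\end{claim}

\begin{proof}[Proof of the claim]
There are $g \in G$ and $K \in \R$ with $g_0(K - R_*) > g_x(K+R_*) + R_*$. As $n \to \infty$, the interval $f_0^n(I_0)$ converges to a point $s \in [0,\beta(f)]$. Put
\[
	K' = (g\, t_K)_0(s) \geq g_0(K - R_*) \quad \text{ and } \quad k = t_{-K'}\, g\, t_K f^n.
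\]
Since $(t_{-K'}\, g\, t_K)_0(s) \in [-C,C]$, we have $k_0(I_0) \subset \mathrm{int}\, I_0$ for large $n$. Also
\[
	k_x(0) \leq g_x(K+R_*) - K' + C < C - R_* < 0. \qedhere
\]
\end{proof}

By compactness, finitely many such elements $k_1, \ldots, k_m$ suffice for all $x \in F$. Choose a compact neighborhood $U_0 \subset U$ of $0$ such that $(k_i)_u(I_0) \subseteq I_0$ for all $i$ and all $u \in U_0$. Set
\[
	\ell = \ell(\mathrm{int}\, U_0), \qquad D = \ell + 2C + 2, \qquad M = L + L_0 + D + \ell + 1.
\]
Only now do we use that $N$ is thin. It gives $P > 8(M + C)$ and a continuous homomorphism $\varphi \colon X \to \R/P\Z$ that vanishes on $N$ and satisfies $\varphi(s) = s$ for $s \in \R$. Let $A = U_0 \cap \varphi^{-1}([0,P/2])$, and let $\Sigma$ be the semigroup of all $g \in G$ such that
\[
	g_u(C+1) \leq C+1 \text{ for all } u \in U_0, \qquad g_y(-C-1) \geq -C-1 \text{ for all } y \in A.
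\]

\begin{claim}
The set $S(\Sigma)$ is contained in $\varphi^{-1}([-L-L_0,\, P/2 + L + L_0])$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $x \in S(\Sigma)$. The elements $k_i$ belong to $\Sigma$, so $x \notin F$. Write $x = z + w + r$ with $z \in U$, $w \in H$ and $|r| \leq L_0$. It suffices to show that $z \in A + Z(R_2,B)$.

Suppose otherwise, let $g$ be given by Lemma \ref{lem:or}, and put $k = c\, t_{-\Theta}\, g$. The first two inequalities of that lemma and the choice of $c$ show that $k \in \Sigma$. With $R = R_0 + L_0$ we have $z - x \in Z(R)$ and $2R \leq R_1$, so \eqref{eq:Z} gives
\[
	g_x(0) \leq g_z(2R) + R \leq 2R_1.
\]
Therefore $\tau_k(x) \leq 2R_1 - \Theta + C + \norm{c} < 0$, which contradicts $x \in S(\Sigma)$.
\end{proof}

Consider the compact sets
\[
	Q_+ = \varphi^{-1}([M,\, P/2 - M]) \quad \text{ and } \quad Q_- = \varphi^{-1}([P/2+M,\, P-M]).
\]
All elements of $\Sigma$ have nonpositive displacement on $U_0 + (C+1)$. By the claim and Lemma \ref{lem:push}, some $a \in \Sigma$ satisfies $\tau_a < -D$ on $Q_-$. If $x \in Q_+$, there is $r \in [0,\ell]$ such that $y = x - r + C + 1$ lies in $U_0$, and then $y \in A$ by the choice of $M$. Thus $\tau_a(x - r) \geq 0$, and \eqref{eq:mono} gives $\tau_a(x) \geq -\ell$. Hence $b = t_{\ell + C + 1}\, a$ satisfies
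\[
	\tau_b \geq 1 \text{ on } Q_+ \quad \text{ and } \quad \tau_b \leq -1 \text{ on } Q_-.
\]

We play ping-pong in the action $g \mapsto g_0$ on $\R$. Let $W = (-M,M) + P\Z$ and $W' = W + P/2$, and take $n \geq P$. For every $j \in \Z$ we have
\[
	b_0^n(jP + M) > jP + P/2 - M \quad \text{ and } \quad b_0^n(jP + P - M) < jP + P/2 + M,
\]
so $b^n$ maps $\R \setminus W$ into $W'$. With $t = t_{P/4}$, the element $t b^n t^{-1}$ maps $\R \setminus t(W)$ into $t(W')$. The open sets $W, W', t(W), t(W')$ are pairwise disjoint because $P > 8(M+C)$. So $b^n$ and $t b^n t^{-1}$ generate a nonabelian free group.
\end{proof}

\subsection*{The remaining case}
We first produce two elements whose fixed sets are far apart. The idea is to find a set $S$ such that every element of $G$ nearly attains its largest displacement on all of some translate of $S$, and its smallest displacement on all of another.

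\begin{prop} \label{prop:peak}
For every $r > 0$ there are alternating elements $a,b \in G$ such that $\Fix(a) + [-r,r]$ is disjoint from $\Fix(b)$.
\end{prop}

\begin{proof}
By \eqref{eq:P} there are $c \in G$ and an open neighborhood $U$ of $0$ such that $c_u([-1-C, 2\rho+3C]) \subset (-\rho,\rho)$ for all $u \in U$. Let
\[
	\Sigma = \{ g \in G \mid g_0(-\rho) \geq -\rho, \text{ and } g_u(\rho) \leq \rho \text{ for all } u \in U \}.
\]
The set $S = S(\Sigma)$ contains $-\rho$, so it is nonempty. Put $E = \norm{c} + \rho + 3C$.

\begin{claim}
For every $g \in G$ there are $K_1, K_2 \in \R$ such that $\tau_g \geq \max \tau_g - E$ on $S + K_1$ and $\tau_g \leq \min \tau_g + E$ on $S + K_2$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $M = \max \tau_g$ and choose $K \in \R$ with $\tau_g(K) > M - 1$. The element $h = t_{-K-M}\, g\, t_{K+\rho+C}$ satisfies $h_0(-\rho) \geq -1-C$, and $h_u(\rho) \leq 2\rho + 3C$ for all $u$. Hence $ch \in \Sigma$. With $K_1 = K + \rho + 2C$, every $x \in S$ therefore satisfies
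\[
	0 \leq (ch)_x(0) \leq g_x(K_1) - K - M + C + \norm{c},
\]
that is, $\tau_g(x + K_1) \geq M - E$.

Now let $m = \min \tau_g$, so $\max \tau_{g^{-1}} = -m$. The first part gives $K_1'$ such that $g_y^{-1}(0) \geq -m-E$ for all $y \in S + K_1'$. This says that $\tau_g(y - m - E) \leq m + E$, and we take $K_2 = K_1' - m - E$.
\end{proof}

Let $\ell = \ell(U)$, $D = 2C+1$ and $r' = 2\ell + D + C + r$. By \eqref{eq:P} there is $g \in G$ with $\max \tau_g - \min \tau_g > 2E + 2r'$. For this $g$, the claim and \eqref{eq:mono} show that $S + K_2$ is disjoint from $S + K_1 + [0,2r']$. Thus $S + K$ is disjoint from $S + [-r',r']$, where $K = K_2 - K_1 - r'$. Consequently $S + [-\ell, D+\ell]$ has an open neighborhood $O$ such that
\[
	(O + [-r,r]) \cap (O + K + [-C,C]) = \emptyset.
\]

Lemma \ref{lem:push} gives $a' \in \Sigma$ with $\tau_{a'} < -D$ on the nonempty set $X \setminus O$. The element $a = t_{C+1}\, a'$ has positive displacement on $S$ and negative displacement on $X \setminus O$. So it is alternating and $\Fix(a) \subset O$. Its conjugate $b = t_K\, a\, t_K^{-1}$ has $\Fix(b) \subset O + K + [-C,C]$.
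\end{proof}

\begin{prop} \label{prop:open}
Suppose that there is $R \geq 1$ such that $Z(R,B)$ is a neighborhood of $0$ for every $B < \infty$. Then $G$ contains a nonabelian free group.
\end{prop}

\begin{proof}
Let $a,b$ be given by Proposition \ref{prop:peak} with $r = 6R$, and let $B = \max\{\beta(a), \beta(b)\}$. Choose a symmetric open neighborhood $W \subseteq Z(R,B)$ of $0$ so small that
\[
	O_a = \Fix(a) + [-3R,3R] + W \quad \text{ and } \quad O_b = \Fix(b) + [-3R,3R] + W
\]
are disjoint. Choose a finite set $Y$ with $Y + W = X$.

Let $x \notin O_a$ and take $y \in Y$ with $x - y \in W$. Then $a_y$ has no fixed point in $[-2R,2R]$. So as $n \to \pm\infty$, the interval $a_y^n([-2R,2R])$ converges to a point $e_\pm$ with $y + e_\pm \in \Fix(a)$. Applying \eqref{eq:Z} to $x-y$ and to $y-x$ we get
\[
	a^n_y(-2R) - R \leq a^n_x(0) \leq a^n_y(2R) + R.
\]
Hence $a^n_x(0)$ is within $R+1$ of $e_+$ or $e_-$ as soon as $|n|$ exceeds a threshold that depends only on $y$, and then $a^n(x) \in O_a$.

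Since $Y$ is finite, there is $n_0$ such that $a^n(X \setminus O_a) \subseteq O_a$ for all $|n| \geq n_0$, and likewise $b^n(X \setminus O_b) \subseteq O_b$. By the ping-pong lemma, $a^{n_0}$ and $b^{n_0}$ generate a nonabelian free group.
\end{proof}

\subsection*{Conclusion}

\begin{proof}[Proof of Theorem \ref{teo:proximal}]
Apply Proposition \ref{prop:N} with $R = R_2$. If the subgroup $N$ is thin for some $B$, we conclude by Proposition \ref{prop:thin}. Otherwise, for every $B$ the set $N + [-1,1]$ is a neighborhood of $0$ contained in $Z(R^\sharp + 1, B)$, and we conclude by Proposition \ref{prop:open}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{teo:a}}]
Suppose that $G$ preserves no probability measure on $X$. By compactness of the space of probability measures, the same is true of some finitely generated subgroup, so we may assume that $G$ is finitely generated. Its generators have no common fixed point, and by Lemma \ref{lem:types} no point of $X$ has type \eqref{it:t1}. If some point has type \eqref{it:t2}, we apply Theorem \ref{teo:margulis}. Otherwise \eqref{eq:P} holds at every point, and we apply Theorem \ref{teo:proximal}.
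\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:b}}]
Assume that $G$ has no nonabelian free subgroup. It suffices to find a normal subgroup $G_0$, with $G/G_0$ amenable, such that $[G_0,G_0]$ lies in $\AP(X)$ for a Kronecker flow on the underlying space. Indeed, by Theorem \ref{teo:a} the probability measures invariant under $[G_0,G_0]$ then form a nonempty compact convex set, in which the amenable group $G/[G_0,G_0]$ has a fixed point.

We will find $G_0$ whose elements have the form
\begin{equation} \label{eq:form}
	g(x) = x + v_g + \tau(x), \quad \text{ with } v_g \in X \text{ and } \tau \colon X \to \R \text{ continuous.}
\end{equation}
This is enough. The class of $v_g$ in the abelian group $X/\R$ depends homomorphically on $g$, so we may take $v_g = 0$ on $[G_0,G_0]$. The map $\R \to X$ is injective in all our cases. Thus $s \mapsto s + \tau(x+s)$ is then injective with bounded displacement, hence increasing.

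\eqref{it:b1} Let $G_0$ be the kernel of the homomorphism $G \to \mathrm{GL}_d(\Z)$ given by the action on homology. The quotient is virtually solvable by \cite{tits}. Let $\alpha \in \R^d$ be the direction of the flow. A lift of $g \in G_0$ to $\R^d$ permutes the lines parallel to $\alpha$. The induced homeomorphism of $\R^d/\R\alpha$ commutes with the dense group of translations coming from $\Z^d$, so it is a translation. This gives \eqref{eq:form}.

\eqref{it:b2} By the theorems of Kneser and Poincar\'e, see \cite{hh}, the surface is a torus and the foliation is topologically conjugate to a linear one. So this follows from \eqref{it:b1}.

\eqref{it:b3} A one-dimensional solenoid $X$ is the dual of a noncyclic subgroup $\Lambda$ of $\Q$, and the inclusion $\Lambda \subset \R$ makes it a Kronecker flow. Every continuous map $X \to \R/\Z$ is homotopic to a unique character \cite{scheffer}. So $G$ acts on $\Lambda$, through a subgroup of the abelian group $\Q^*$. Let $G_0$ be the kernel of this action. For $g \in G_0$ and a character $\chi$, the map $x \mapsto \chi(g(x) - x - g(0))$ has a unique continuous lift $X \to \R$ vanishing at $0$. This lift is additive in $\chi$. As $\Lambda$ has rank one, it equals the frequency of $\chi$ times a fixed function $\tau$. This gives \eqref{eq:form} with $v_g = g(0)$, a description that can also be found in \cite{kwapisz}.
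\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:c}}]
Countably many frequencies $\lambda_j$ suffice to approximate all the functions $g - \mathrm{id}$, $g \in G$. Let $X$ be the closure of $\{(\lambda_j s)_j \mid s \in \R\}$ in $(\R/\Z)^{\N}$. Each $g - \mathrm{id}$ extends to a continuous function $\tau_g$ on $X$. By density the maps $g_x$ are nondecreasing and satisfy $(gh)_x = g_x \circ h_x$, so they are invertible. Thus $G \leq \AP(X)$, and the given action is $g \mapsto g_0$. Since there are no almost fixed points, Lemma \ref{lem:types} applies.

If $0$ has type \eqref{it:t1}, the signed measure of $[s, g(s))$ defines a nonzero homomorphism $G \to \R$, so $G$ surjects onto $\Z$. If any point has type \eqref{it:t2}, we apply Theorem \ref{teo:margulis}. In the remaining case $0$ has type \eqref{it:t3}. Then every point has type \eqref{it:t3} by Lemma \ref{lem:types}, and we apply Theorem \ref{teo:proximal}.
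\end{proof}

\end{document}
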